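\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\setlist[itemize]{leftmargin=20pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\THH}{\operatorname{THH}}
\newcommand{\THC}{\operatorname{THC}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\lcm}{\operatorname{lcm}}
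\newcommand{\MU}{\mathrm{MU}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\title[$\THH(\ku)$ via Hochschild cohomology]{Topological Hochschild homology of connective\\ complex K-theory via Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lee's description of the $\mathrm{ku}_\ast$-module $\mathrm{THH}_\ast(\mathrm{ku})$. We work with topological Hochschild cohomology, which is a commutative ring and determines the homology by Anderson duality. Its vanishing in degree $4$, together with a count of orders, forces two families of relations in this ring, and Lee's presentation is read off from them. The argument treats all primes at once and computes no Bockstein differentials.
\end{abstract}

\maketitle
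\tableofcontents

\section{Introduction}

\subsection{Motivation and previous works}
Trace methods approach the algebraic K-theory of a ring spectrum through its topological Hochschild homology. For the connective complex K-theory spectrum $\ku$, Ausoni \cite{Aus} computed this invariant with several kinds of coefficients. Angeltveit, Hill, and Lawson \cite{AHL} computed $\THH_\ast(\ell)$ for the Adams summand $\ell$, which settles the case of $\ku$ at the prime $2$. Lee \cite{Lee} then determined $\THH_\ast(\ku)$ completely as a module over $\ku_\ast=\Z[\beta]$.

The torsion in this module has an intricate presentation. The purpose of this paper is to derive that presentation from two simple families of relations in the topological Hochschild \emph{cohomology} ring of $\ku$. The topology is needed only to produce one four-term exact sequence and one duality statement. The rest is elementary algebra.

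\begin{remark}
We know of two earlier proofs. At odd primes, Lee descends along $\THH(\ku)\to\THH(\ku/\MU)$. He normalizes generators of $\MU_\ast$ and $\MU_\ast\MU$ using power operations and the right unit, runs two Bockstein spectral sequences in a cobar complex, and solves the extension problems with explicit cochains. At the prime $2$ he quotes \cite{AHL}. Chaminadour \cite{Cha} starts from the result of \cite{AHL} and transports its Bockstein differentials from $\ell$ to $\ku$. The proof below needs none of these steps. It uses no earlier computation of $\THH(\ell)$ or $\THH(\ku)$, even with $\F_p$ coefficients.
\end{remark}

\begin{remark}
The closest precedent for our method is \cite[\S5]{AHL}. There, divided powers are lifted to the Hochschild cohomology of $\ell$ by comparison with the theory relative to $\MU$, and their action on homology is used to propagate differentials. We borrow both the lifting and the idea of acting on homology. The $K(1)$-local vanishing in Lemma \ref{lem:acyclic} goes back to McClure and Staffeldt \cite{MS}. Proposition \ref{prop:duality} is an instance of the Gorenstein duality of $\ku$; see \cite{GS,DG}. The exact sequence \eqref{eq:brun} is a cohomological form of the Brun spectral sequence \cite{Bru,Hon}, which is applied to $\ku$ in \cite{Cha} and whose differential is described by a Hochschild cohomology class in \cite[\S3]{AKC}. The evenness arguments are of the kind used in \cite{HRW}. Our contribution is the counting argument of Section \ref{sec:ring}, the relations it produces, and their use in Section \ref{sec:integral}.
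\end{remark}

\subsection{Main Results}\label{ssec:main}
For $k\geq0$ put
\[
    f(k)=\tfrac12\lcm(1,2,\dots,k+2).
\]
Thus $f(0)=1$, and $f(k)/f(k-1)$ equals $p$ if $k+2$ is a power of a prime $p$ and equals $1$ otherwise. Let $F\subseteq\Sigma^3\Q[\beta]$ be the $\Z[\beta]$-submodule with $\Z$-basis $\beta^k/f(k)$ for $k\geq0$. Here $|\beta|=2$.

Let $p$ be a prime. For an integer $m\geq1$ we write
\[
    d=\val_p(m),\qquad m'=m-p^d(p-1),\qquad d'=\val_p(m'),
\]
and we call $m$ \emph{linked} if $m'>0$ and $d'>d$. Let $T(p)$ be the graded $\Z_p[\beta]$-module with a generator $h_{m,j}$ in degree $2pm+2$ for each $m\geq1$ and $0\leq j\leq d$, subject to
\begin{align}
    \beta^{p^{d-j+1}-2}h_{m,j}&=0,\label{eq:T1}\\
    ph_{m,j}&=
    \begin{cases}
        h_{m,1}+\beta^{p^{d+2}-p^{d+1}}h_{m',d'-d-1}&\text{if $j=0$ and $m$ is linked,}\\
        h_{m,j+1}&\text{otherwise,}
    \end{cases}\label{eq:T2}
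\end{align}
where $h_{m,d+1}$ means $0$.

\begin{theorem}[Lee]\label{thm:main}
As graded $\Z[\beta]$-modules,
\[
    \THH_\ast(\ku)\cong\Z[\beta]\oplus F\oplus\bigoplus_{p}T(p).
\]
\end{theorem}

In \cite{Lee}, the summand at $p=2$ is obtained from our $T(2)$ by keeping only the generators with $m$ even and imposing $h_{m,d}=0$. This gives the same module. Indeed, for $p=2$ the relation \eqref{eq:T1} already says that $h_{m,d}=0$, and every generator with $m$ odd is of this form.

The theorem will be deduced from the following relations, in which $\THC$ denotes topological Hochschild cohomology and $\ku_p$ is the $p$-completion of $\ku$.

\begin{theorem}\label{thm:relations}
For every prime $p$ there are classes $y_k\in\THC^{2p^k}(\ku;\ku_p)$, with $y_0=0$, and units $u_k\in\Z_p^\times$ such that for all $k\geq1$,
\begin{align}
    \beta^{p^k-2}y_k&=0,\label{eq:R1}\\
    py_k&=u_ky_{k-1}^p+\beta^{p^{k+1}-p^k}y_{k+1}.\label{eq:R2}
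\end{align}
Modulo $\beta$, the class $y_k$ is a unit multiple of the divided power $\gamma_{p^k}$ of Section \ref{ssec:divided}.
\end{theorem}

Lee also identifies the $E_2$-page of his spectral sequence at odd primes. We do not need this for Theorem \ref{thm:main}, but it can be recovered afterwards, and integrally.

\begin{corollary}\label{cor:descent}
The descent spectral sequence for $\THH(\ku)\to\THH(\ku/\MU)$ has
\[
    E_2^{0,\ast}=\Z[\beta],\qquad E_2^{1,\ast}=\Sigma F,\qquad E_2^{2,\ast}=\Sigma^2\bigoplus_pT(p),\qquad E_2^{s,\ast}=0\quad(s>2),
\]
and $E_2=E_\infty$. The $p$-complete spectral sequence is obtained by tensoring with $\Z_p$.
\end{corollary}

\subsection{Outline}
Section \ref{sec:prelim} recalls the standard facts that we use. Section \ref{sec:top} establishes the duality and the exact sequence. Section \ref{sec:ring} derives Theorem \ref{thm:relations} from that sequence, and Section \ref{sec:integral} proves Theorem \ref{thm:main}. Corollary \ref{cor:descent} is proved in Section \ref{sec:descent}.

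\subsection{Notations and Conventions}
\begin{itemize}
    \item We write $\otimes$ for the smash product and $\map$ for mapping spectra, and we identify an abelian group with its Eilenberg--MacLane spectrum. A spectrum is \emph{even} if its odd homotopy groups vanish.
    \item The prime $p$ is arbitrary, and $\val_p$ is the $p$-adic valuation. The symbol $\doteq$ means equality up to a unit of $\Z_p$. For a finite abelian $p$-group $A$, we put $\len A=\log_p|A|$.
    \item The rings $\Gamma$, $H$, $D$, and $R$ below are graded by \emph{weight}, which is half the cohomological degree and is written as a superscript. In particular, $\beta$ has weight $-1$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological Hochschild Cohomology}\label{ssec:thc}
For a map $S\to B$ of $\mathbb E_\infty$-rings and a $B$-module $W$, put $\THH(B/S)=B\otimes_{B\otimes_SB}B$ and
\[
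    \THC^j(B/S;W)=\pi_{-j}\map_B(\THH(B/S),W)=\pi_{-j}\map_{B\otimes_SB}(B,W).
\]
We omit $S$ when it is the sphere spectrum $\mathbb S$. By adjunction and $p$-completeness,
\begin{align*}
    \THC^\ast(\ku;\ku_p)&=\pi_{-\ast}\End_{\ku\otimes\ku}(\ku_p),\\
    \THC^\ast(\ku;\Z_p)&=\pi_{-\ast}\End_{\Z\otimes\ku}(\Z_p),\\
    \THC^\ast(\Z;\Z_p)&=\pi_{-\ast}\End_{\Z\otimes\Z}(\Z_p).
\end{align*}
These are rings under composition. The natural maps
\[
    \THC^\ast(\ku;\ku_p)\xrightarrow{\ x\mapsto\bar x\ }\THC^\ast(\ku;\Z_p)\xleftarrow{\ \rho\ }\THC^\ast(\Z;\Z_p)
\]
come from extension and restriction of scalars, so they are ring maps. We call the first one \emph{reduction}. Since $\ku_p$ is the unit for the $p$-completed tensor product over $\ku$, each $x\in\THC^\ast(\ku;\ku_p)$ acts naturally on all $p$-complete $(\ku,\ku)$-bimodules and $(\Z,\ku)$-bimodules. Hence $x$ and $\bar x$ are central in the graded sense.

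The comparison with $\MU$ rests on a familiar Koszul computation; compare \cite[Prop.~3.6]{Ang}.

\begin{lemma}\label{lem:koszul}
Let $S\to B$ be a map of connective even $\mathbb E_\infty$-rings with torsion-free homotopy groups. Suppose that $S_\ast\to B_\ast$ is the quotient by a regular sequence. Then $\pi_\ast(B\otimes_SB)$ is an exterior algebra over $B_\ast$ on classes of odd degree, and $\THH(B/S)$ is a direct sum of even suspensions of $B$.
\end{lemma}
\begin{proof}
The multiplicative K\"unneth spectral sequence for $B\otimes_SB$ starts from an exterior algebra on classes of filtration one, so it collapses. Lifts of these classes have odd degree, and they square to zero because there is no $2$-torsion. The K\"unneth spectral sequence for $\THH(B/S)$ then starts from a free $B_\ast$-module on classes of even total degree, so it collapses too.
\end{proof}

The standard orientation $\MU\to\ku$ is an $\mathbb E_\infty$-map \cite{Joa}. Polynomial generators of $\MU_\ast$ can be chosen so that the first maps to $\beta$ and the others map to $0$. Thus the lemma applies to $\MU\to\ku$. It also applies to $\MU\to\Z$ and to $\Z\otimes\MU\to\Z$. The last case shows that
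\[
    \Lambda:=\Z\otimes_{\MU}\THH(\MU)=\Z\otimes_{\Z\otimes\MU}\Z
\]
has as its homotopy ring an exterior algebra on odd classes.

\subsection{Divided Powers}\label{ssec:divided}
Let $\Gamma$ be the divided power algebra over $\Z_p$. It has a basis element $\gamma_n$ in each weight $n\geq0$, and $\gamma_a\gamma_b=\binom{a+b}a\gamma_{a+b}$. Legendre's formula for $\val_p(n!)$ gives
\begin{equation}\label{eq:divided}
    \prod_k\gamma_{p^k}^{s_k}\doteq\gamma_s,\qquad
    \gamma_{p^{k-1}}^p\doteq p\gamma_{p^k},\qquad
    \gamma_{p^k-n}\gamma_n\doteq p^{k-\val_p(n)}\gamma_{p^k},
\end{equation}
where $s=\sum s_kp^k$ is a base $p$ expansion and $0<n<p^k$. Put
\[
    H=\Gamma/(\gamma_1),\qquad D=\Gamma/(\gamma_1,\gamma_2).
\]
Then $H^n\cong\Z_p/n$, generated by $\gamma_n$.

\begin{lemma}\phantomsection\label{lem:D}
\begin{enumerate}
    \item For $n\geq1$, the cyclic group $D^n$ has length $\val_p(n/2)$ if $p\mid n$, and it is zero otherwise. In particular, $D^1=D^2=0$, and $\len D^{n-1}+\len D^n=\val_p\binom n2$ for $n\geq2$.
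    \item The annihilator of $\gamma_2$ in $H$ is isomorphic to $D$ as a graded $H$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p$ is odd, then $\gamma_2=0$ in $H$ and both claims are clear. If $p=2$, then $H$ vanishes in odd weights. For even $n\geq2$, the product $\gamma_2\gamma_{n-2}=\binom n2\gamma_n$ is the element of order $2$ in $H^n$. This proves (a). It also shows that $\gamma_2H$ is the kernel of multiplication by $2$, and that the annihilator of $\gamma_2$ is $2H\cong H/\gamma_2H$.
\end{proof}

The next result is the computation of the Mac~Lane cohomology of $\Z$ by Franjou and Pirashvili \cite{FP}. We recall how it follows from Mahowald's description of $\Z$ as a Thom spectrum.

\begin{proposition}\label{prop:Z}
The ring $\THC^\ast(\Z;\Z_p)$ is concentrated in even degrees and is isomorphic to $H$.
\end{proposition}
\begin{proof}
Let $G=\Omega(S^3\langle3\rangle)$, where $S^3\langle3\rangle$ is the $3$-connected cover of $S^3$. The ring spectrum $\Z$ is the Thom spectrum of a double loop map out of $\Omega G$, and the Thom isomorphism $\Z\otimes\Z\simeq\Z\otimes\Sigma^\infty_+\Omega G$ is an equivalence of $\mathbb E_1$-rings \cite[\S\S3,\,5]{ACB}. (We need this only after $p$-completion.) Modules over this ring are local systems of $\Z$-modules on $G$, so the ring in question is the singular cohomology of $G$ with coefficients in $\Z_p$. The space $\Omega S^3$ has cohomology ring $\Gamma$, and $G\to\Omega S^3$ is a circle bundle with Euler class $\pm\gamma_1$. Multiplication by $\gamma_1$ is injective on $\Gamma$, so the Gysin sequence gives the result.
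\end{proof}

\section{Hochschild Cohomology of \texorpdfstring{$\ku$}{ku}}\label{sec:top}

\subsection{Duality}
The unit and the augmentation split $\THH(\ku)$ as a sum $\ku\oplus X$ of $\ku$-modules. The skeleta of the cyclic bar construction filter $X$ with quotients $\ku\otimes(\Sigma\,\ku/\mathbb S)^{\otimes s}$ for $s\geq1$. The spectrum $\ku/\mathbb S$ is $2$-connective and of finite type. Therefore the groups $\pi_jX$ are finitely generated, and they vanish for $j<3$.

\begin{lemma}\label{lem:acyclic}
We have $\map_{\ku}(X,\KU_p)=0$.
\end{lemma}
\begin{proof}
It suffices to show that $(\KU/p)\otimes_{\ku}X=0$. By \cite{AHS}, $\pi_\ast(\KU\otimes\KU)=K[\beta^{\pm1}]$, where
\[
    K=\{g\in\Q[w^{\pm1}]: g(a/b)\in\Z[1/ab]\text{ for all nonzero integers }a,b\}.
\]
If $g\in K$, then $(g^p-g)/p\in K$ by Fermat's little theorem. So $K/p$ satisfies the identity $g^p=g$, and every module over it is flat. As $K$ is torsion-free, $\Tor^K_\ast(\F_p,\Z)=\Tor^{K/p}_\ast(\F_p,\F_p)=\F_p$. The K\"unneth spectral sequence now shows that the unit map from $\KU/p$ to
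\[
    (\KU/p)\otimes_{\ku}\THH(\ku)=(\KU/p)\otimes_{\KU\otimes\KU}\KU
\]
is an equivalence.
\end{proof}

\begin{proposition}\label{prop:duality}
For $j\geq1$ there are exact sequences, compatible with multiplication by $\beta$,
\[
    0\to\Ext(\pi_{j-4}X,\Z_p)\to\THC^j(\ku;\ku_p)\to\Hom(\pi_{j-3}X,\Z_p)\to0.
\]
For $j\leq5$ we have $\THC^j(\ku;\ku_p)=\pi_{-j}\ku_p$.
\end{proposition}
\begin{proof}
Let $I$ be the Anderson dualizing spectrum for $\Z_p$. For every spectrum $W$ there are natural exact sequences
\[
    0\to\Ext(\pi_{i-1}W,\Z_p)\to\pi_{-i}\map(W,I)\to\Hom(\pi_iW,\Z_p)\to0.
\]
Let $Q=\KU_p/\ku_p$. Choose a map $Q\to\Sigma^{-2}I$ inducing an isomorphism on $\pi_{-2}$. Its adjoint $Q\to\Sigma^{-2}\map(\ku,I)$ is an equivalence of $\ku$-modules. Indeed, both sides have homotopy $\Z_p$ in degrees $-2,-4,\dots$ and zero elsewhere, with consecutive groups identified by $\beta$. By Lemma \ref{lem:acyclic} we obtain equivalences of $\ku$-modules
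\[
    \map_{\ku}(X,\ku_p)\simeq\Sigma^{-1}\map_{\ku}(X,Q)\simeq\Sigma^{-3}\map(X,I).
\]
Both claims follow, since $\THH(\ku)=\ku\oplus X$ and $X$ is $3$-connective.
\end{proof}

\subsection{Reduction Modulo \texorpdfstring{$\beta$}{beta}}

\begin{lemma}\label{lem:lift}
Every element in the image of $\rho$ is the reduction of an element of $\THC^\ast(\ku;\ku_p)$.
\end{lemma}
\begin{proof}
Consider the commutative diagram
\[
\begin{tikzcd}[column sep=small]
    \THC^\ast(\Z/\MU;\Z_p)\ar[r]\ar[d]&\THC^\ast(\ku/\MU;\Z_p)\ar[d]&\THC^\ast(\ku/\MU;\ku_p)\ar[l]\ar[d]\\
    \THC^\ast(\Z;\Z_p)\ar[r,"\rho"]&\THC^\ast(\ku;\Z_p)&\THC^\ast(\ku;\ku_p).\ar[l]
\end{tikzcd}
\]
The upper right horizontal map is onto, because $\THH(\ku/\MU)$ is a free $\ku$-module by Lemma \ref{lem:koszul}. It remains to show that the left vertical map is onto.

We have $\THH(\Z/\MU)=\THH(\Z)\otimes_{\THH(\MU)}\MU=\THH(\Z)\otimes_\Lambda\Z$. So the left vertical map is
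\[
    \pi_\ast\map_\Lambda(\Z,V)\to\pi_\ast V,\qquad\text{where }V=\map_\Z(\THH(\Z),\Z_p).
\]
The spectrum $V$ is even by Proposition \ref{prop:Z}, so the exterior generators of $\pi_\ast\Lambda$ act as zero on $\pi_\ast V$. Consider the universal coefficient spectral sequence \cite[IV.4.1]{EKMM}
\[
    \Ext_{\pi_\ast\Lambda}(\Z,\pi_\ast V)\Rightarrow\pi_\ast\map_\Lambda(\Z,V).
\]
Its zero line is $\pi_\ast V$, and our map is its edge map. The Koszul resolution shows that the $E_2$-page lies in even total degrees. Hence the spectral sequence collapses and the edge map is onto.
\end{proof}

Let $R$ be the commutative graded ring with $R^n=\THC^{2n}(\ku;\ku_p)$.

\begin{proposition}\label{prop:exact}
The groups $\THC^j(\ku;\ku_p)$ vanish for odd $j$, and $R^1=R^2=0$. Reduction is a ring map $R\to D$, and it fits into an $R$-linear exact sequence
\begin{equation}\label{eq:exact}
    0\to D^{n-2}\xrightarrow{\ \partial\ }R^{n+1}\xrightarrow{\ \beta\ }R^n\to D^n\to0.
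\end{equation}
\end{proposition}
\begin{proof}
Proposition \ref{prop:duality} gives $R^1=R^2=0$.

Since $\Z=\ku/\beta$, the homotopy of $\Z\otimes_{\ku}\Z$ consists of a copy of $\Z$ in each of the degrees $0$ and $3$. Its Postnikov tower is a cofiber sequence of $(\Z\otimes\Z)$-modules
\[
    \Z\otimes_{\ku}\Z\to\Z\xrightarrow{\ \kappa\ }\Sigma^4\Z.
\]
Apply $\map_{\Z\otimes\Z}(-,\Z_p)$. By adjunction, the first term gives $\THC^\ast(\ku;\Z_p)$. By Proposition \ref{prop:Z}, we get an $H$-linear exact sequence
\begin{equation}\label{eq:brun}
    0\to\THC^{2n-1}(\ku;\Z_p)\to H^{n-2}\xrightarrow{\ \kappa\ }H^n\xrightarrow{\ \rho\ }\THC^{2n}(\ku;\Z_p)\to0,
\end{equation}
where $\kappa$ is now an element of $H^2$. So $\rho$ is onto in even degrees, and by Lemma \ref{lem:lift} the same is true of reduction. In particular, $\THC^4(\ku;\Z_p)$ is a quotient of $R^2=0$. Therefore $\kappa$ generates $H^2\cong\Z_p/2$, that is, $\kappa=\gamma_2$. It follows that the even part of $\THC^\ast(\ku;\Z_p)$ is the ring $D$. By Lemma \ref{lem:D}(b), the odd part is a free $D$-module on one class of degree $3$.

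Now take the long exact sequence in $\THC^\ast(\ku;-)$ associated with $\Sigma^2\ku_p\xrightarrow{\beta}\ku_p\to\Z_p$. It is $R$-linear for the action by precomposition, under which $x\in R$ acts on $\THC^\ast(\ku;\Z_p)$ as multiplication by the central element $\bar x$. Since reduction is onto in even degrees, $\beta$ is injective on the odd part of $\THC^\ast(\ku;\ku_p)$. But $\beta$ lowers the degree, and the odd part vanishes in degrees at most $5$ by Proposition \ref{prop:duality}. So the odd part is zero, and the long exact sequence becomes \eqref{eq:exact}.
\end{proof}

\section{Relations in the Cohomology Ring}\label{sec:ring}

\subsection{Counting Orders}
The case $n=2$ of \eqref{eq:exact} identifies $R^3$ with $D^0=\Z_p$. For $n\geq3$, define
\[
    \phi\colon R^n\to R^3=\Z_p,\qquad\phi(x)=\beta^{n-3}x.
\]
By \eqref{eq:exact}, $\phi$ has finite kernel and cokernel. So its kernel is the torsion subgroup $U^n$ of $R^n$.

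The vanishing of $R^1$ and $R^2$ implies that products are torsion:
\begin{equation}\label{eq:products}
    R^i\cdot R^{n-i}\subseteq U^n\qquad\text{for }0<i<n.
\end{equation}
Indeed, $R^i=0$ if $i\leq2$. Otherwise $\beta^{i-2}R^i\subseteq R^2=0$, and $i-2\leq n-3$.

\begin{proposition}\label{prop:count}
For $n\geq2$ we have
\[
    \phi(R^{n+1})=f(n-2)\Z_p,\qquad\len U^{n+1}=\val_pf(n-2)-\val_p\binom n2.
\]
In particular, $U^{n+1}=0$ if $n$ is a power of $p$.
\end{proposition}
\begin{proof}
Write $\phi(R^n)=p^{a_n}\Z_p$, so that $a_3=0$. For $n\geq3$, the snake lemma turns \eqref{eq:exact} into an exact sequence
\begin{equation}\label{eq:snake}
    0\to D^{n-2}\xrightarrow{\ \partial\ }U^{n+1}\xrightarrow{\ \beta\ }U^n\to D^n\to p^{a_n}\Z_p/p^{a_{n+1}}\Z_p\to0.
\end{equation}
Thus $\len U^{n+1}-\len U^n=a_{n+1}-a_n+\len D^{n-2}-\len D^n$. Summing these equations and using $U^3=0$ and Lemma \ref{lem:D}(a), we find
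\begin{equation}\label{eq:length}
    \len U^{n+1}=a_{n+1}-\val_p\binom n2\qquad(n\geq2).
\end{equation}

By \eqref{eq:products}, the image of $U^n$ in $D^n$ contains all products of two elements of positive weight. By \eqref{eq:divided}, it therefore contains $p\gamma_n$ if $n$ is a power of $p$, and it contains $\gamma_n$ otherwise. So $a_{n+1}-a_n$ is at most $1$ in the first case and is $0$ in the second. In other words,
\begin{equation}\label{eq:step}
    a_{n+1}-a_n\leq\val_pf(n-2)-\val_pf(n-3)\qquad(n\geq3).
\end{equation}

Let $q\geq3$ be a power of $p$. Adding the inequalities \eqref{eq:step} for $3\leq n\leq q$ gives
\[
    a_{q+1}\leq\val_pf(q-2)=\val_p(q/2)=\val_p\binom q2.
\]
Lengths are nonnegative, so \eqref{eq:length} gives the opposite inequality. Hence $U^{q+1}=0$, and \eqref{eq:step} is an equality for all $n\leq q$. As $q$ is arbitrary, $a_{n+1}=\val_pf(n-2)$ for all $n\geq2$.
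\end{proof}

\subsection{The Relations}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
If $p^k\leq2$, then $R^{p^k}=0$. We put $y_k=0$ and $u_k=1$, and there is nothing to check. For $p^k\geq3$, Proposition \ref{prop:count} gives
\[
    \phi(R^{p^k})=\tfrac12p^{k-1}\Z_p,\qquad\phi(R^{p^k+1})=\tfrac12p^k\Z_p.
\]
Choose any $y_k\in R^{p^k}$ with $\phi(y_k)=\frac12p^{k-1}$. By \eqref{eq:snake}, $\bar y_k$ generates a nonzero quotient of the cyclic $p$-group $D^{p^k}$. Hence $\bar y_k\doteq\gamma_{p^k}$.

Relation \eqref{eq:R1} holds because $R^2=0$. By \eqref{eq:divided}, there is a unit $u_k$ with $p\bar y_k=u_k\bar y_{k-1}^p$. So by \eqref{eq:exact},
\[
    py_k-u_ky_{k-1}^p-\beta^{p^{k+1}-p^k}y_{k+1}=\beta z
\]
for some $z\in R^{p^k+1}$. Applying $\phi$ and using \eqref{eq:products}, we get $\phi(z)=p\phi(y_k)-\phi(y_{k+1})=0$. Thus $z\in U^{p^k+1}=0$, which proves \eqref{eq:R2}.
\end{proof}

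\section{Integral Homotopy via Duality}\label{sec:integral}

For every $p$, the middle term in Proposition \ref{prop:duality} vanishes when $j$ is odd. Since the groups $\pi_iX$ are finitely generated, they are finite for even $i$ and free for odd $i$. The case $j=2n+6$ then gives isomorphisms, compatible with $\beta$,
\begin{equation}\label{eq:dual}
    \Hom(\pi_{2n+3}X,\Z_p)\cong R^{n+3}/U^{n+3},\qquad\Ext(\pi_{2n+2}X,\Z_p)\cong U^{n+3}\qquad(n\geq0).
\end{equation}

\subsection{Odd Degrees}

\begin{proposition}\label{prop:odd}
The odd part of $\pi_\ast X$ is isomorphic to $F$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:count}, $\phi$ identifies $R^{n+3}/U^{n+3}$ with $f(n)\Z_p$, and it turns multiplication by $\beta$ into the inclusion $f(n)\Z_p\subseteq f(n-1)\Z_p$. So $\pi_{2n+3}X\cong\Z$ for $n\geq0$. For $n\geq1$, the map $\beta\colon\pi_{2n+1}X\to\pi_{2n+3}X$ is multiplication by an integer with the same valuation as $f(n)/f(n-1)$ at every prime. Choosing the signs of the generators inductively gives the isomorphism.
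\end{proof}

\subsection{Even Degrees}
Let $M$ be the $p$-primary part of the even homotopy of $X$. By \eqref{eq:dual},
\[
    M_{2n+2}=\Hom(U^{n+3},\Q_p/\Z_p).
\]
The torsion elements of $R$ form an ideal, so the formula $(x\chi)(v)=\chi(xv)$ makes $M$ an $R$-module. This extends its $\Z_p[\beta]$-module structure. An element of $R^s$ lowers degrees by $2s$.

\begin{proposition}\label{prop:even}
The $\Z_p[\beta]$-module $M$ is isomorphic to $T(p)$.
\end{proposition}
\begin{proof}
For an integer $s\geq0$ with base $p$ expansion $\sum s_kp^k$, put $Y_s=\prod y_k^{s_k}\in R^s$. By \eqref{eq:divided}, $\bar Y_s\doteq\gamma_s$.

\textbf{Step 1: generators.} By \eqref{eq:snake}, restricting characters along $\partial$ gives isomorphisms
\[
    (M/\beta M)_{2n+2}\cong\Hom(D^n,\Q_p/\Z_p)\qquad(n\geq1),
\]
compatible with the action of $R$. This group is zero unless $p\mid n$, and it is generated by any injective character of $D^n$. For each $N\geq1$, choose $\chi_N\in M_{2p^N+2}$ whose restriction to $D^{p^N}$ is injective.

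Given $m\geq1$, let $N$ be the least integer with $pm<p^N$, and let $r=p^N-pm$. Then $N\geq d+2$ and $\val_p(r)=d+1$. For $0\leq j\leq d+1$, define
\[
    g_{m,j}=y_i\,Y_{r-p^i}\,\chi_N\in M_{2pm+2},\qquad\text{where }i=d+1-j.
\]
Note that $g_{m,0}=Y_r\chi_N$, and that $g_{m,d+1}=0$ because $y_0=0$.

By \eqref{eq:divided}, $\gamma_r\gamma_{pm}\doteq p^{N-d-1}\gamma_{p^N}$. By Lemma \ref{lem:D}(a), this element has the same order in $D$ as $\gamma_{pm}$. So multiplication by $\gamma_r$ embeds $D^{pm}$ in $D^{p^N}$, and $g_{m,0}$ restricts to an injective character of $D^{pm}$. Hence the elements $g_{m,0}$ generate $M/\beta M$. Since $M$ is bounded below, they generate $M$ over $\Z_p[\beta]$.

\textbf{Step 2: relations.} Let $0\leq j\leq d$, so that $i\geq1$. Relation \eqref{eq:R1} gives
\[
    \beta^{p^{d-j+1}-2}g_{m,j}=0.
\]
Next, multiply \eqref{eq:R2} for $k=i$ by $Y_{r-p^i}\chi_N$. Since $p^i$ divides $r$, we have $y_{i-1}^{p-1}Y_{r-p^i}=Y_{r-p^{i-1}}$, and so
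\begin{equation}\label{eq:pg}
    pg_{m,j}=u_i\,g_{m,j+1}+\beta^{p^{i+1}-p^i}\,y_{i+1}Y_{r-p^i}\chi_N.
\end{equation}
If the monomial $Y_{r-p^i}$ contains $y_i$, then the last term vanishes by \eqref{eq:R1}, because $p^{i+1}-p^i\geq p^i-2$. The monomial contains $y_i$ unless $p^{i+1}\mid r-p^i$. This divisibility holds exactly when $j=0$ and $p^{d+1}\mid m'$.

In that case $m'$ is obtained from $m$ by replacing its lowest nonzero digit, which is $p-1$, by $0$. The element $y_{d+2}Y_{r-p^{d+1}}\chi_N$ has degree $2pm'+2$. If $m'=0$, it vanishes because $M_2=0$. If $m'>0$, that is, if $m$ is linked, then $m'$ has the same $N$ as $m$, and
\[
    r-p^{d+1}=(p^N-pm')-p^{d+2}.
\]
So this element is $g_{m',d'-d-1}$.

Thus \eqref{eq:pg} is the relation \eqref{eq:T2}, apart from the unit $u_i$. To absorb it, define units $c_{m,j}$ by recursion on $m$ and then on $j$:
\[
    c_{m,0}=
    \begin{cases}
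        c_{m',d'-d-1}&\text{if $m$ is linked,}\\
        1&\text{otherwise,}
    \end{cases}
    \qquad c_{m,j+1}=u_{d+1-j}\,c_{m,j}.
\]
Then $h_{m,j}\mapsto c_{m,j}g_{m,j}$ defines a map $T(p)\to M$ of $\Z_p[\beta]$-modules. It is onto by Step 1.

\textbf{Step 3: orders.} Filter $T(p)$ by adjoining the generators $h_{m,j}$ one at a time, in order of increasing $m$ and, for fixed $m$, of decreasing $j$. By \eqref{eq:T1} and \eqref{eq:T2}, the subquotient generated by $h_{m,j}$ is a quotient of $\F_p[\beta]/(\beta^{p^i-2})$, where again $i=d+1-j$. So for $n\geq0$, the length of $T(p)_{2n+2}$ is at most the number of pairs $(m,i)$ of positive integers with
\[
    p^i\mid pm\qquad\text{and}\qquad 0\leq n-pm<p^i-2.
\]
For each $i$ there is at most one such $m$. There is one exactly when $p^i\leq n+2$ and $p^i$ divides neither $n+1$ nor $n+2$. The number of $i\geq1$ with $p^i\leq n+2$ is $\val_p(2f(n))$. Therefore, by Proposition \ref{prop:count},
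\[
    \len T(p)_{2n+2}\leq\val_p(2f(n))-\val_p\big((n+1)(n+2)\big)=\len U^{n+3}=\len M_{2n+2}.
\]
So the surjection $T(p)\to M$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\THH_\ast(\ku)=\Z[\beta]\oplus\pi_\ast X$. The $\Z[\beta]$-module $\pi_\ast X$ is the sum of its odd and even parts. The even part is finite in each degree, so it is the sum of its primary parts. Now apply Propositions \ref{prop:odd} and \ref{prop:even}.
\end{proof}

\begin{remark}
The proof shows that for $n\geq2$ the torsion subgroup of $\THH_{2n-2}(\ku)$ has order $\lcm(1,\dots,n)/(n(n-1))$.
\end{remark}

\section{Descent Spectral Sequence}\label{sec:descent}

Given Theorem \ref{thm:main}, the description of the $E_2$-page needs only a vanishing line.

\begin{proof}[Proof of Corollary \ref{cor:descent}]
Let $P=\THH(\MU)$, and let $J$ be the cofiber of $P\to\MU$. For a connective $P$-module $W$, let $E_r(W)$ be the descent spectral sequence along $P\to\MU$. It is the spectral sequence of the Adams tower \cite[Prop.~2.14]{MNN}, with normalized $E_1$-page
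\[
    E_1^{s,t}(W)=\pi_t(W\otimes_PJ^{\otimes_Ps}\otimes_P\MU),
\]
and it converges because $J$ is $2$-connective. We are interested in $W=\THH(\ku)$.

By Lemma \ref{lem:koszul}, the homotopy of $\Z\otimes_P\MU=\Z\otimes_\Lambda\Z$ is free and even. So the $P$-modules $\MU$ and $J$ are built from even cells, and tensoring with them preserves even modules. This has two consequences.
\begin{enumerate}
    \item If $W$ is even, then $E_1(W)$ is a resolution of $\pi_\ast W$. Hence $E_2^{s,\ast}(W)=0$ for $s>0$.
    \item A cofiber sequence whose three terms become even after applying $-\otimes_P\MU$ gives a short exact sequence of $E_1$-pages, and hence a long exact sequence of $E_2$-pages.
\end{enumerate}

For $B=\F_p,\Z,\ku$, put $W_B=\THH(B)\otimes_B\F_p$. The module $W_{\F_p}=\THH(\F_p)$ is even by B\"okstedt periodicity; see \cite{KN}. For the other two choices of $B$, the module $W_B\otimes_P\MU=\THH(B/\MU)\otimes_B\F_p$ is even by Lemma \ref{lem:koszul}. Take the Postnikov sequences of the rings $\F_p\otimes_\Z\F_p$ and $\Z\otimes_{\ku}\Z$, as modules over themselves, and apply $-\otimes_{\F_p\otimes\F_p}\F_p$ and $-\otimes_{\Z\otimes\Z}\F_p$ respectively. We obtain cofiber sequences
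\[
    W_\Z\to W_{\F_p}\to\Sigma^2W_{\F_p},\qquad W_{\ku}\to W_\Z\to\Sigma^4W_\Z
\]
of modules over $W_\Z$ and $W_{\ku}$ respectively, and so of $P$-modules. By (a) and (b), $E_2^{s,\ast}(W_\Z)=0$ for $s>1$, and $E_2^{s,\ast}(W_{\ku})=0$ for $s>2$.

This holds for all $p$. The $E_1$-pages for $\THH(\ku)/\beta$ and $\THH(\ku)$ are even, bounded below, and finitely generated in each bidegree. Applying (b) and Nakayama's lemma, first to multiplication by $p$ and then to multiplication by $\beta$, we get $E_2^{s,\ast}(\THH(\ku))=0$ for $s>2$. Only even values of $t$ occur, so $E_2=E_\infty$.

The line $s=1$ is therefore the odd part of $\THH_\ast(\ku)$. The lines $s=2$ and $s=0$ are the kernel and the image of the map from the even part to $\THH_\ast(\ku/\MU)$. This target is torsion-free and contains $\Z[\beta]$, so Theorem \ref{thm:main} identifies all three lines as claimed. The last assertion follows from finite generation.
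\end{proof}

\section{Further Questions}

Lee's method avoids $K(1)$-local information on purpose, with a view to the spectra $\mathrm{BP}\langle n\rangle$. Ours depends on it through Lemma \ref{lem:acyclic}, which supplies both the duality and the vanishing of $R^2$. The lifting of divided powers has an analogue at higher heights \cite[\S3]{AKC}. Do the lifts satisfy relations as simple as \eqref{eq:R1} and \eqref{eq:R2}, and how much of $\THH_\ast(\mathrm{BP}\langle n\rangle)$ would such relations determine?

\end{document}
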